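\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\numberwithin{definition}{section}
\numberwithin{lemma}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Rigidity and Flexibility of Infinite Triangulations of the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether two geometric triangulations of the plane that are PL conformal in the sense of Luo must be similar. We prove that they are similar whenever the inner angles of one of them are bounded away from zero. No Delaunay condition, no symmetry and no assumption on the other triangulation is needed. We also show that in general the answer is negative, even when every vertex has degree six. This settles the main problem stated by Wu, Gu and Sun in \cite{WGS}. The first proof combines an energy estimate with a bound on the turning of a simple curve. The second builds the two triangulations outward, one layer at a time.
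\end{abstract}

\section{Introduction}

\subsection{PL conformal}

Let $T$ be a triangulation of a surface $\Sigma$. A \emph{PL metric} $\ell$ assigns a length $\ell_{ij}>0$ to each edge $ij$ so that every triangle satisfies the strict triangle inequalities. Gluing the corresponding Euclidean triangles gives a path metric on $\Sigma$. It is \emph{flat} if the angles at each interior vertex add up to $2\pi$, and \emph{Delaunay} if the two angles facing each interior edge add up to at most $\pi$.

\begin{definition}[Luo \cite{Luo}]
Two PL metrics $\ell,\tilde\ell$ on $(\Sigma,T)$ are \emph{PL conformal} if there is a real function $w$ on the vertices with
\[
\tilde\ell_{ij}=e^{w_i+w_j}\ell_{ij}\qquad\text{for every edge }ij .
\]
We call $w$ the \emph{PL conformal factor}.
\end{definition}

In this paper $\Sigma$ is homeomorphic to the plane. The \emph{hexagonal triangulation} is the one underlying the tiling by equilateral triangles, and the \emph{regular} metric on it has all lengths equal.

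\subsection{Problem and main results}

An injective entire function is affine. The discrete counterpart is the following problem, stated in \cite[Section 1.2]{WGS} and traced there to \cite{Luo}.

\medskip
{\it Let $\ell$ and $\tilde\ell$ be PL conformal metrics on a triangulated plane, each isometric to $\C$. Must the factor $w$ be constant?}
\medskip

Wu, Gu and Sun proved that it must when $T$ is hexagonal, $\ell$ is regular, and the angles of $\tilde\ell$ have supremum less than $\pi/2$. Our first theorem allows any triangulation and puts no condition on the angles of $\tilde\ell$.

\begin{theorem}\label{thm:rigid}
Let $\ell$ and $\tilde\ell$ be PL conformal metrics on a triangulated plane such that
\begin{itemize}
\item[(1)] $\ell$ is isometric to $\C$,
\item[(2)] $\tilde\ell$ is isometric to a domain in $\C$, and
\item[(3)] $\inf\{\text{inner angles of }\ell\}>0$.
\end{itemize}
Then the PL conformal factor $w$ is constant.
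\end{theorem}

Condition (2) cannot be weakened to flatness, because of the spirals with linear $w$ in \cite{WGS}. Our second theorem shows that condition (3) cannot be removed, so the problem has a negative answer.

\begin{theorem}\label{thm:flex}
The hexagonal triangulation carries two PL conformal metrics, each isometric to $\C$, whose PL conformal factor is not constant. It also carries two PL conformal metrics of which one is isometric to $\C$ and the other to a bounded domain.
\end{theorem}

We do not know whether (3) can be replaced by a weaker condition of the following kind.

\begin{question}
Does Theorem~\ref{thm:rigid} hold if, instead of (3), the angles of $\ell$ are bounded away from $\pi$, or $\ell$ is Delaunay?
\end{question}

For finite triangulations, rigidity is due to Luo \cite{Luo} locally and to Bobenko, Pinkall and Springborn \cite{BPS} globally. For infinite ones, the earlier results known to us assume either a lattice symmetry of $\ell$ or the Delaunay condition for both metrics. In the lattice case, Dai, Ge and Ma \cite{DGM} and Luo, Sun and Wu \cite{LSW} replaced the acuteness in \cite{WGS} by the Delaunay condition. Hua and Zhou \cite{HZ} then proved the conjecture of \cite{WGS} that $w$ is linear whenever $\tilde\ell$ is flat, for every translation invariant hexagonal $\ell$ and with no Delaunay condition. Their proof compares $w$ with its translates.

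Without symmetry, Wu \cite{Wu} treated uniformly acute metrics. Dai and Wu \cite{DW} proved the conclusion of Theorem~\ref{thm:rigid} when, in addition, $\ell$ is uniformly Delaunay and $\tilde\ell$ is Delaunay with angles bounded away from zero. Theorem~\ref{thm:rigid} removes these three extra assumptions. Luo, Luo and Rao \cite{LLR} proved rigidity when both metrics are Delaunay and isometric to $\C$, with no angle bounds. Their result and Theorem~\ref{thm:rigid} do not contain each other, and Theorem~\ref{thm:flex} shows that their Delaunay hypothesis cannot be dropped. By contrast, locally finite circle packings of the plane with triangulated nerve are always rigid \cite{RS,Sch}.

We use several known ideas. The energy $E_t$ below is nonnegative by the convexity found in \cite{Luo,BPS}, and Hua and Zhou \cite{HZ} also use it in place of a maximum principle. The function $\Psi$ is modelled on Hopf's proof of the theorem of turning tangents \cite{Hopf}. Inversion at a vertex rests on the M\"obius invariance in \cite{BPS}; see also \cite{PS}. Adjusting a length by corrugation goes back to Nash \cite{Nash}.

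\section{Outline of the proof}

\subsection{Rigidity}

Assume the hypotheses of Theorem~\ref{thm:rigid} and identify $(\Sigma,\ell)$ with $\C$. Let $f:\C\to\C$ be an orientation preserving embedding that is affine on each triangle and realizes $\tilde\ell$. Extend $w$ affinely over each triangle. Let $\delta>0$ be a lower bound for the angles of $\ell$. The letters $c,C$ denote positive constants depending only on $\delta$.

For a triangle $t$, let $h_t$ be its diameter and let $\theta_i,\tilde\theta_i$ be its angles at the vertex $i$ in the two metrics. Put
\[
d_t=\max_{i\in t}|\tilde\theta_i-\theta_i|,\qquad E_t=\sum_{i\in t}(\theta_i-\tilde\theta_i)\,w_i .
\]

\begin{lemma}\label{lem:triangle}
On every triangle $t$ the oscillation of $w$ is at most $Cd_t$, and $E_t\ge c\,d_t^2$.
\end{lemma}

Next we measure how $f$ rotates the edges. Since $f$ is an orientation preserving embedding, $f(z)-f(\zeta)$ winds once when $\zeta$ circles $z$ once. Hence
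\[
\Psi(z,\zeta)=\arg\frac{f(z)-f(\zeta)}{z-\zeta}
\]
has a continuous real branch on $\{z\ne\zeta\}$. The difference $\Psi(z,\zeta)-\Psi(\zeta,z)$ is constant and antisymmetric, so $\Psi$ is symmetric. For an edge $e$, let $\psi_e$ be the value of $\Psi$ at its two endpoints. If $ijk$ is a counterclockwise triangle, then
\begin{equation}\label{eq:psi}
\psi_{ik}-\psi_{ij}=\tilde\theta_i-\theta_i .
\end{equation}
For each triangle $t$, choose one of its edges $e$ and put $\psi_t=\psi_e$. As $f$ is affine on $t$, we have $|\Psi-\psi_t|\le\pi$ on pairs of points of $t$.

Let $B_r=\{|z|\le r\}$ and $S_r=\partial B_r$. Let $T_r$ be the set of triangles meeting $S_r$, and put
\[
M(r)=\sum_{t\in T_r}d_t,\qquad D(r)=r\sum_{t\in T_r}\frac{d_t^2}{h_t}.
\]
Call $r$ \emph{generic} if $S_r$ contains no vertex and is tangent to no edge. For such $r$, let $\psi$ be the step function on $S_r$ that equals $\psi_t$ in the triangle $t$. At a jump we take either value.

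\begin{lemma}\label{lem:boundary}
There is $r_0>0$ such that the following hold for generic $r\ge r_0$.
\begin{itemize}
\item[(1)] $M^2\le CD$. On any arc of $S_r$, the total variations of $w$ and $\psi$ are at most $C\sum d_t$, summed over the triangles meeting the arc.
\item[(2)] $\displaystyle\sum_{t\cap B_r\ne\emptyset}d_t^2\le C\Big|\oint_{S_r}w\,d\psi\Big|+C\sum_{t\in T_r}d_t^2$.
\end{itemize}
\end{lemma}

By (1), the integral in (2) is at most $CM^2$. The main point is that injectivity of $f$ makes it almost linear in $M$.

\begin{lemma}\label{lem:gain}
For generic $r\ge r_0$,
\[
\Big|\oint_{S_r}w\,d\psi\Big|\le C(1+M)\log(2+D).
\]
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm:rigid}.~~}
We have $\sum_{t\in T_r}d_t^2\le\min\{M^2,\pi M\}$. So Lemmas~\ref{lem:boundary} and~\ref{lem:gain} give, for generic $r\ge r_0$,
\begin{equation}\label{eq:main}
\sum_{t\cap B_r\ne\emptyset}d_t^2\le C\min\big\{D,\ (1+\sqrt D)\log(2+D)\big\}\le CD^{2/3}.
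\end{equation}
Put $\E(r)=\int_{r_0}^rD(s)\,ds/s$. The radii $s$ with $t\in T_s$ form an interval of length at most $h_t$. Thus $\E(r)$ is at most the left side of \eqref{eq:main}, and
\[
r\E'(r)=D(r)\ge c\,\E(r)^{3/2}\qquad\text{for almost every } r\ge r_0 .
\]
If $\E(r_1)>0$, integration gives $\E(r_1)^{-1/2}\ge c\log(r/r_1)$ for all $r>r_1$, which is impossible. Hence $D=0$ almost everywhere on $[r_0,\infty)$. By \eqref{eq:main} every $d_t$ vanishes, and by Lemma~\ref{lem:triangle} $w$ is constant. $\square$

\subsection{Flexibility}

We construct both triangulations at once, writing $x=e^{-w}$.

\begin{definition}
A \emph{node} is a triple $v=(z_v,\tilde z_v,x_v)\in\C\times\C\times\mathbb{R}_{>0}$. We say that $z_v$ lies in the first plane and $\tilde z_v$ in the second. Two nodes $p,q$ are \emph{linked} if
\[
|z_p-z_q|=x_px_q\,|\tilde z_p-\tilde z_q|>0 .
\]
An ordered triple of nodes is \emph{positive} if it forms a nondegenerate counterclockwise triangle in both planes.

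A \emph{front} is a cyclic sequence of nodes in which consecutive nodes are linked. It is \emph{good} if in both planes its polygon goes once around $0$ with strictly increasing argument, and turns left or right by less than $\pi/2$ at each vertex.
\end{definition}

\begin{definition}
A \emph{patch} is a convex polygon $K$ made of triangles of the regular hexagonal triangulation, with a node at each vertex, such that adjacent nodes are linked and every counterclockwise triangle is positive. It is \emph{good} if its counterclockwise boundary is a good front.
\end{definition}

\begin{lemma}\label{lem:embed}
For a good patch $K$, the piecewise affine maps $z,\tilde z:K\to\C$ are homeomorphisms onto the closed regions bounded by the two polygons of its front.
\end{lemma}

One of the two regions can be made as large as we like while the other hardly grows.

\begin{lemma}\label{lem:extend}
Let $K$ be a good patch and $R,\eta>0$. There is a good patch $K'$ that contains $K$ in its interior, has the same nodes on $K$, and satisfies
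\[
z(K')\supset B_R,\qquad \max_{K'}|\tilde z|<\max_K|\tilde z|+\eta .
\]
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm:flex}.~~}
Let $K_0$ be the star of a vertex, with $z$ taking the value $0$ at the center and the sixth roots of unity on the boundary. At its vertices put
\[
\tilde z=\frac{z}{1+z/100},\qquad x=|1+z/100| .
\]
This is a good patch, and $x$ is not constant.

The definitions are symmetric under $(z,\tilde z,x)\mapsto(\tilde z,z,1/x)$. So we may apply Lemma~\ref{lem:extend} to the two planes alternately, with $R\to\infty$. The resulting patches exhaust the hexagonal triangulation. By Lemma~\ref{lem:embed}, the limit maps $z$ and $\tilde z$ are homeomorphisms onto $\C$. Their edge lengths are PL conformal with the nonconstant factor $w=-\log x$.

For the second statement, apply Lemma~\ref{lem:extend} without alternating, with $R=n$ and $\eta=2^{-n}$ at step $n$. Then $z$ is a homeomorphism onto $\C$ and $\tilde z$ is a homeomorphism onto a bounded domain. $\square$

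\section{Properties of $w$ (Lemmas~\ref{lem:triangle} and~\ref{lem:boundary})}

\subsection{Proof of Lemma~\ref{lem:triangle}}

We first show that $|w_i-w_j|\le C$ on every edge, by the argument of \cite[Lemma 2.4]{WGS} and \cite[Lemma 3.3]{LSW}. Fix $i$ and put $y_j=e^{w_i-w_j}$ for each neighbor $j$. In the metric $\tilde\ell$, the sides of $ijk$ facing $i,j,k$ are proportional to $\ell_{jk},\ y_j\ell_{ik},\ y_k\ell_{ij}$. The triangle inequality gives $y_k\ge cy_j-C$. There are at most $2\pi/\delta$ neighbors. So if one $y_j$ were very large, all of them would be, and all angles of $\tilde\ell$ at $i$ would be very small. These angles add up to $2\pi$, which proves the bound. It follows that for $z\in t$,
\begin{equation}\label{eq:size}
\|Df|_t\|\le Ce^{2w(z)},\qquad \operatorname{diam}f(t)\ge c\,e^{2w(z)}h_t .
\end{equation}

By the sine law, on a triangle $t$ we have
\[
w_i=\log\sin\theta_i-\log\sin\tilde\theta_i+\text{const}.
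\]
This bounds the oscillation of $w$ by $Cd_t$ when $d_t\le\delta/2$. When $d_t>\delta/2$, the same bound follows from the previous paragraph.

Put $v_i=\tilde\theta_i-\theta_i$, so that $\sum v_i=0$. The same formula gives
\[
E_t=\int_0^1\sum_i v_i^2\cot(\theta_i+sv_i)\,ds .
\]
For the angles $\alpha_i$ of any triangle, the form $\sum v_i^2\cot\alpha_i$ is positive definite on the plane $\sum v_i=0$. Indeed, in the variables $v_1,v_2$ its matrix has positive diagonal and determinant $\sum_{i<j}\cot\alpha_i\cot\alpha_j=1$. For $s\le1/2$ the angles $\theta_i+sv_i$ are at least $\delta/2$, so there the integrand is at least $c\,d_t^2$. $\square$

\subsection{Proof of Lemma~\ref{lem:boundary}}

Triangles with a common vertex have comparable diameters. Hence the piecewise affine function equal to $1$ at the vertices of $t$ and to $0$ at all other vertices is $C/h_t$-Lipschitz. It is positive on the $ch_t$-neighborhood of $t$, so each point lies in at most $C$ of these neighborhoods.

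Choose $r_0$ larger than the diameters of the finitely many triangles whose neighborhood contains $0$. For $r\ge r_0$, every $t\in T_r$ then has $h_t\le Cr$, and its neighborhood contains an arc of $S_r$ that meets $t$ and has length comparable to $h_t$. These arcs have bounded overlap. Writing $B(z,\rho)$ for an open disk, we get
\begin{equation}\label{eq:cover}
\sum_{t\in T_r}h_t\le Cr,\qquad \sum_{t\in T_r,\ t\subset B(z,\rho)}h_t\le C\rho .
\end{equation}
The Cauchy--Schwarz inequality now gives $M^2\le CD$.

On $t$ we have $|\nabla w|\le Cd_t/h_t$, and $S_r\cap t$ has length at most $Ch_t$. The circle crosses each edge at most twice, and by \eqref{eq:psi} the jump of $\psi$ between adjacent triangles $t,t'$ is at most $d_t+d_{t'}$. This proves (1).

For (2), integrate $\psi\,dw$ around $\partial(t\cap B_r)$, using the value $\psi_e$ on each edge $e$ and the value $\psi_t$ on the arcs of $S_r$. If $t\subset B_r$, the integral is $-E_t$ by \eqref{eq:psi}. If $t\in T_r$, subtracting the constant $\psi_t$ shows that its absolute value is at most $Cd_t^2$. When we sum over $t$, the edges cancel and leave
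\[
\oint_{S_r}\psi\,dw=-\oint_{S_r}w\,d\psi .
\]
Now (2) follows from $E_t\ge c\,d_t^2$. $\square$

\section{Consequences of $f$ being injective (Lemma~\ref{lem:gain})}

Fix a generic $r\ge r_0$ and write $S=S_r$. Let $\epsilon>0$ be a small constant depending only on $\delta$, to be fixed in the proof of Lemma~\ref{lem:hair}. For $z\in S$, let $\rho(z)$ be the largest $\rho\le r$ such that
\[
\sum_{t\in T_r,\ t\subset B(z,\rho)}d_t\le\epsilon .
\]
The function $\rho$ is $1$-Lipschitz. Put $\sigma(z)=\rho(z)e^{2w(z)}$.

\subsection{The turning of an arc}

\begin{lemma}\label{lem:hair}
From every $a\in S$ there starts a path $H$, not returning to $a$, such that
\begin{itemize}
\item[(1)] $\arg(\zeta-a)$ varies by at most $2\pi$ and $|\Psi(a,\zeta)-\psi(a)|\le C$ for $\zeta\in H\setminus\{a\}$;
\item[(2)] the endpoint $\zeta$ of $H$ satisfies $|f(\zeta)-f(a)|\ge c\,\sigma(a)$.
\end{itemize}
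\end{lemma}

\noindent Proof. Call $t$ large if $h_t\ge\rho(a)/2$. Follow $S$ from $a$ for length $\rho(a)/2$, stopping earlier if we meet a large triangle. The triangles passed before we stop lie in $B(a,\rho(a))$, so their $d_t$ add up to at most $\epsilon$. On them, $w$ and the rotations $\psi_e$ differ from $w(a)$ and $\psi(a)$ by at most $C\epsilon$. Hence $Df$ differs from multiplication by $e^{2w(a)+i\psi(a)}$ by a relative error at most $C\epsilon$. Integrating along the arc, and fixing $\epsilon$ small, we obtain
\[
\Big|\frac{f(\zeta)-f(a)}{\zeta-a}\,e^{-2w(a)-i\psi(a)}-1\Big|\le\frac12
\]
for $\zeta\ne a$ on the arc. So (1) holds on the arc. If no large triangle is met, then (2) holds too, and we take the arc as $H$.

Otherwise we stop in a large triangle $t$. Continue along a segment in $t$ to the vertex whose image is farthest from $f(a)$. This distance is at least $\frac12\operatorname{diam}f(t)$, so \eqref{eq:size} gives (2). If $a\in t$, then $H$ is just this segment and (1) is clear. If $a\notin t$, the convex sets $t$ and $f(t)$ omit $a$ and $f(a)$ respectively. So $\arg(\zeta-a)$ and $\arg(f(\zeta)-f(a))$ each vary by less than $\pi$ on the segment, and (1) follows. $\square$

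\medskip
A curve can wind around $f(a)$ only by going around the end of $f(H)$, and this costs length.

\begin{lemma}\label{lem:turn}
If $I$ is an arc of $S$ with endpoints $a\ne b$, and $f(I)$ has length $L$, then
\[
|\psi(a)-\psi(b)|\le C\Big(1+\frac{L}{\min\{\sigma(a),\sigma(b)\}}\Big).
\]
\end{lemma}

\noindent Proof. Let $H$ be the path from $a$ given by Lemma~\ref{lem:hair}, and let $s=c\,\sigma(a)$ be the bound in part (2) of that lemma. On the universal cover of $\C\setminus\{a\}$ consider the functions
\[
\alpha=\arg(\zeta-a),\qquad \beta=\alpha+\Psi(a,\zeta),\qquad R=|f(\zeta)-f(a)| .
\]
Since $f$ is injective, so is the map $(R,\beta)$. Lift $I\setminus\{a\}$ to the cover. On it $\alpha$ varies by at most $\pi$, so it meets at most two lifts of $H\setminus\{a\}$.

In the coordinates $(R,\beta)$, the lifts of $H\setminus\{a\}$ differ by shifts of $\beta$ by multiples of $2\pi$. Each runs from $R=0$ to $R\ge s$, while $\beta$ varies by at most $C$. Therefore $\beta$ has bounded oscillation on any subarc of $I$ on which $R<s$, since otherwise that subarc would cross three lifts.

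Cut $I$ into at most $1+2L/s$ subarcs whose images have length less than $s/2$. On each of them, either $R<s$ throughout or $R\ge s/2$ throughout. In the second case $\beta$ varies by at most $1$. Thus $\Psi(a,\cdot)=\beta-\alpha$ has oscillation at most $C(1+L/s)$ on $I\setminus\{a\}$. Near $a$ it is within $C$ of $\psi(a)$, so
\[
|\Psi(a,b)-\psi(a)|\le C\big(1+L/\sigma(a)\big).
\]
Interchange $a$ and $b$ and use the symmetry of $\Psi$. $\square$

\subsection{Proof of Lemma~\ref{lem:gain}}

If $\rho(z)<r$, the triangles of $T_r$ contained in $B(z,2\rho(z))$ satisfy $\sum d_t>\epsilon$. By \eqref{eq:cover} and the Cauchy--Schwarz inequality, $\epsilon^2\le CD\rho(z)/r$. Hence
\begin{equation}\label{eq:rhomin}
\frac{cr}{1+D}\le\rho\le r .
\end{equation}
Choose a point $z_t\in t\cap S$ for each $t\in T_r$. If $t\subset B(z,2\rho(z))$, then $\rho(z)\ge|z-z_t|/2$. So the same observation gives
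\begin{equation}\label{eq:rhoint}
\oint_S\frac{|dz|}{\rho}\le2\pi+\frac1\epsilon\sum_{t\in T_r}d_t\oint_S\frac{|dz|}{\max\{|z-z_t|/2,\ \min\rho\}}\le C(1+M)\log(2+D).
\end{equation}

Let $g=\log\sigma=2w+\log\rho$. This is a Lipschitz function on $S$, with total variation
\[
\operatorname{Var}g\le CM+\oint_S|dz|/\rho .
\]
For almost every $s$ between $\min g$ and $\max g$, the set $\{g<s\}$ consists of finitely many arcs, say $N(s)$. At their endpoints $\psi$ is continuous and $\sigma=e^s$. Moreover $\int N(s)\,ds\le\operatorname{Var}g$. Lemma~\ref{lem:turn} and \eqref{eq:size} give
\[
\Big|\int_{\{g<s\}}d\psi\Big|\le CN(s)+Ce^{-s}\int_{\{g<s\}}e^{2w}|dz| .
\]
Integrate in $s$. Since $\oint_S d\psi=0$ and $e^{2w-g}=1/\rho$, we get
\[
\Big|\oint_S g\,d\psi\Big|\le C\operatorname{Var}g+C\oint_S\frac{|dz|}{\rho}\le C(1+M)\log(2+D),
\]
where the last step uses \eqref{eq:rhoint}. Finally, \eqref{eq:rhomin} gives
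\[
\Big|\oint_S\log\rho\,d\psi\Big|=\Big|\oint_S\log(\rho/r)\,d\psi\Big|\le CM\log(2+D).
\]
Since $2w=g-\log\rho$, the lemma follows. $\square$

\section{Extension of patches (Lemmas~\ref{lem:embed} and~\ref{lem:extend})}

\subsection{Proof of Lemma~\ref{lem:embed}}

The map $z$ sends $\partial K$ homeomorphically onto a simple polygon and preserves the orientation of every triangle. So the number of preimages of a point off the images of the edges is the winding number of the polygon, which is $1$ inside and $0$ outside. The map is also open on the interior of $K$. Hence no two interior points have the same image, and every interior point is mapped inside the polygon. Thus $z$ is injective, and its image is the closed region. The same argument applies to $\tilde z$. $\square$

\subsection{Splits and moves}

Let $p,j,q$ be consecutive nodes of a front. We use two operations.
\begin{itemize}
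\item A \emph{split} of the edge $pj$ inserts between $p$ and $j$ a node $v$, linked to both, such that $(p,v,j)$ is positive.
\item A \emph{move} of $j$ replaces $j$ by a node $v$, linked to $p$, $j$ and $q$, such that $(p,v,j)$ and $(j,v,q)$ are positive.
\end{itemize}
A split attaches one triangle to the outside of the front, and a move attaches two.

For a node $v$ linked to $j$, define its \emph{inverted coordinates at $j$}, written with the corresponding capital letter, by
\[
V=x_j\,\frac{z_v-z_j}{|z_v-z_j|^2},\qquad \tilde V=\frac1{x_j}\,\frac{\tilde z_v-\tilde z_j}{|\tilde z_v-\tilde z_j|^2}.
\]
Every pair of nonzero numbers $V,\tilde V$ comes from exactly one such node, and $x_v=x_j|\tilde V|/|V|$. The distance formula for an inversion shows that
\begin{equation}\label{eq:link}
p\text{ and }v\text{ are linked}\iff|P-V|=|\tilde P-\tilde V|>0 .
\end{equation}
The triple $(p,v,j)$ is positive exactly when $\det(P,V)>0$ and $\det(\tilde P,\tilde V)>0$.

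For $s>0$, the node with $V=P+sP/|P|$ and $\tilde V=\tilde P+s\tilde P/|\tilde P|$ lies on the edge $pj$ in both planes and is linked to both ends. We call its insertion a \emph{flat split}. By flat splits we can subdivide an edge at any given points of the first plane, and $x$ then varies continuously with the point.

The following operations are \emph{stable}: splits, flat splits, and moves for which $P,V,Q$ are not collinear. This means that on any sufficiently close front there is a genuine split or move whose result is as close as we like to that of the given operation. For a split, adjust $V$ to satisfy \eqref{eq:link}. For a flat split, rotate $V-P$ and $\tilde V-\tilde P$ slightly counterclockwise. For a move, keep $\tilde V$ and find $V$ as a transversal intersection point of two circles centered at $P$ and $Q$.

To obtain the hexagonal triangulation we also need very small moves. Put
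\[
\I(P,Q)=\{\langle e,P-Q\rangle:\ |e|=1,\ \det(P,e)>0,\ \det(e,Q)>0\}.
\]
This set is empty if $P$ and $Q$ have the same direction. Otherwise let $\omega\in(0,2\pi)$ be the counterclockwise angle from $P$ to $Q$, which is the exterior angle of the front at $z_j$. If $\alpha$ is the angle from $P$ to $e$, then
\[
\langle e,P-Q\rangle=|P|\cos\alpha-|Q|\cos(\omega-\alpha).
\]
This has negative derivative on the allowed range $\max\{0,\omega-\pi\}<\alpha<\min\{\pi,\omega\}$. Hence
\begin{equation}\label{eq:interval}
\I(P,Q)=\begin{cases}
\big(|P|\cos\omega-|Q|,\ |P|-|Q|\cos\omega\big),&\omega\le\pi,\\[2pt]
\big(|Q|\cos\omega-|P|,\ |Q|-|P|\cos\omega\big),&\omega\ge\pi .
\end{cases}
\end{equation}
Define $\tilde\omega$ in the same way. Call $j$ \emph{movable} if $\I(P,Q)$ meets $\I(\tilde P,\tilde Q)$. By \eqref{eq:interval}, this is an open condition.

\begin{lemma}\label{lem:movable}
A movable node $j$ admits moves with $v$ arbitrarily close to $j$. Moreover:
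\begin{itemize}
\item[(a)] $j$ is movable if in each plane either the exterior angle has negative cosine, or the two edges at $j$ have equal lengths and different directions.
\item[(b)] $j$ is movable if $\I(P,Q)\neq\emptyset$ and, for some $\kappa>0$,
\[
\cos\tilde\omega\le-\kappa,\qquad |P-Q|\le(1+\kappa)\min\{|\tilde P|,|\tilde Q|\}.
\]
\item[(c)] Suppose that, in a sequence of fronts, $\omega,\tilde\omega$ stay in a compact subset of $[\pi,2\pi)$, that $Q,\tilde Q$ stay bounded, and that $|P|\to\infty$ and $|\tilde P|/|P|\to1$. Then $j$ is eventually movable. The same holds with $p$ and $q$ interchanged.
\end{itemize}
\end{lemma}

\noindent Proof. Choose allowed directions $e,\tilde e_0$ with $\langle e,P-Q\rangle=\langle\tilde e_0,\tilde P-\tilde Q\rangle$. Put $V=e/s$ and $\tilde V=(1/s+y)\tilde e$, where $y$ is real and $\tilde e$ is a unit vector near $\tilde e_0$. The functions $|\tilde V-\tilde P|-|V-P|$ and $|\tilde V-\tilde Q|-|V-Q|$ extend smoothly from $s>0$ to $s=0$, with values
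\[
y-\langle\tilde e,\tilde P\rangle+\langle e,P\rangle,\qquad y-\langle\tilde e,\tilde Q\rangle+\langle e,Q\rangle .
\]
These have a common zero with $\tilde e=\tilde e_0$. Their Jacobian in $(y,\arg\tilde e)$ is nonzero there, by the derivative computed above. The implicit function theorem gives a solution for every small $s>0$. It is a move by \eqref{eq:link}, and $v\to j$ as $s\to0$.

The three criteria follow from \eqref{eq:interval}. In (a), both intervals contain $0$. In (b), $\I(\tilde P,\tilde Q)$ contains every number of absolute value less than $|P-Q|$, and so contains $\I(P,Q)$. In (c), after division by $|P|$, the intervals approach $(-1,-\cos\omega)$ and $(-1,-\cos\tilde\omega)$, which overlap. $\square$

\subsection{A sequence of fronts}\label{sec:plan}

Starting from the front of $K$, we now describe a finite sequence of stable operations. For the moment we ignore the hexagonal triangulation. Each parameter is chosen after those that precede it.

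\medskip\noindent{\it Step 1: subdivision.}
Since the front is good, there is $\kappa>0$ with $\cos\tilde\omega<-\kappa$ at every node. Using flat splits, subdivide so finely that all edges have nearly the same length in the first plane and $x$ is nearly constant on each edge. Then at every node
\begin{equation}\label{eq:fine}
\cos\tilde\omega<-\kappa,\qquad \max\{|P|,|Q|\}<(1+\kappa)\min\{|\tilde P|,|\tilde Q|\}.
\end{equation}
Call the nodes and edges of this front \emph{old}.

\medskip\noindent{\it Step 2: spikes.}
Take $L$ large, and in particular larger than $2R$ and $2\max|z_j|$. For each old edge $pq$, let $z_u$ be the point of $S_L$ on the ray that bisects the angle between $z_p$ and $z_q$ at $0$. There is a value $x_u$ that links $u$ to both $p$ and $q$ exactly when
\[
\frac{|\tilde z_u-\tilde z_p|}{|\tilde z_u-\tilde z_q|}=\frac{x_q\,|z_u-z_p|}{x_p\,|z_u-z_q|}.
\]
This condition defines a circle or line that crosses the segment $\tilde z_p\tilde z_q$ orthogonally. As $L\to\infty$, the crossing point tends to an interior point of the segment. So there is $\mu>0$, independent of large $L$, such that each crossing point is farther than $2\mu$ from the ends of its segment.

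Let $\Gamma$ be obtained from the second polygon by pushing each side outward, parallel to itself, by a small distance $\varepsilon$. Let $\tilde z_u$ be the point, near the crossing point, where the circle or line meets $\Gamma$. Then $(p,u,q)$ is positive. Split every old edge in this way, and call the nodes $u$ \emph{tips}.

\medskip\noindent{\it Step 3: two polygonal lines of equal length.}
Fix an old node $j$, with tips $u^-$ before it and $u^+$ after it. Let $\tilde b$ be the point of $\Gamma$ on the bisector of the exterior angle at $\tilde z_j$. Let $\tilde a^\pm$ be the points of $\Gamma$ at distance $\mu$ from $\tilde b$ on either side. The points $\tilde z_{u^-},\tilde a^-,\tilde b,\tilde a^+,\tilde z_{u^+}$ bound four consecutive segments, two \emph{outer} and two \emph{middle}. The middle ones are mirror images in the bisector. The argument about $\tilde z_j$ increases strictly along all four.

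Pass to inverted coordinates at $j$, and inscribe a fine polygonal line in the image of each segment, symmetrically for the middle two. Together these form a polygonal line $\tilde\gamma$. For small $\varepsilon$, each of its four parts has length at least $1/(3\mu x_j)$, as one sees from the distances of its endpoints from the origin.

In the first plane, rotate so that $z_j>0$ and $z_{u^\pm}=Le^{\pm i\phi_\pm}$. Choose an integer $k$ with $e^{-k\pi}<\min\{\phi_-,\phi_+\}$, and a large integer $N$. Cut $[-\phi_-,\phi_+]$ into two outer and two middle intervals at $\phi=0$ and $\phi=\pm e^{-(k+N)\pi}$. Consider the $C^1$ curve $z=r(\phi)e^{i\phi}$ with
\[
r(\phi)=\begin{cases}
L\big(1+\tau\sin^2\log|\phi|\big),& e^{-(k+2N)\pi}\le|\phi|\le e^{-k\pi},\\
L,&\text{otherwise}.
\end{cases}
\]
Here $\tau\in[0,1/2]$ is constant on each of the four intervals, and takes the same value on the middle two. Since $|\phi r'|\le r/2$, we have
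\[
\det\Big(z-z_j,\frac{dz}{d\phi}\Big)=r^2-z_j(r'\sin\phi+r\cos\phi)\ge r^2-\tfrac32z_jr>0 .
\]
So the argument increases strictly along this curve, both about $0$ and about $z_j$.

In inverted coordinates, each of the four arcs has length at most $8\pi x_j/L$ when $\tau=0$, and at least $Nx_j/(4L)$ when $\tau=1/2$. For large $L$, and then large $N$, the length of the corresponding part of $\tilde\gamma$ lies strictly between these two numbers. Inscribe polygonal lines in the four inverted arcs at a fixed fine set of values of $\phi$, symmetric on the middle intervals. By the intermediate value theorem, we can choose the values of $\tau$ so that each has exactly the length of the corresponding part of $\tilde\gamma$. Together they form a polygonal line $\gamma$.

Parametrize $\gamma$ and $\tilde\gamma$ by arclength $s$, with $s=0$ between the middle parts. Each value of $s$ gives a node $v(s)$ linked to $j$, with inverted coordinates $\gamma(s),\tilde\gamma(s)$. The extreme values give $u^-$ and $u^+$. If $s<s'$ and neither line has a corner between them, then $v(s)$ and $v(s')$ are linked by \eqref{eq:link}, and $(v(s),v(s'),j)$ is positive.

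\medskip\noindent{\it Step 4: fans.}
Treat the old nodes one at a time. For the node $j$, fix $s_0>0$ so small that neither line has a corner with $0<|s|\le s_0$. Take a fine partition of $\{|s|\ge s_0\}$ that contains all the corners and the ends of the four parts, and is symmetric on the middle parts.

Insert the corresponding nodes $v(s)$ by splitting the two edges at $j$, working inward from $u^-$ and $u^+$. First run through the two outer parts. Then run through the middle parts, alternating between the two sides, until the neighbors of $j$ are $v(-s_0)$ and $v(s_0)$. Next make one, two or three further splits on the side of $v(-s_0)$, each advancing $s$ by the mesh of the partition. The number of these is specified in Section~\ref{sec:hex}.

Finally, move $j$ to $v(0)$. This move is stable: near $s=0$ the line $\gamma$ is inscribed in a circle, so it has a genuine corner there.

\medskip
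If the inscribed lines and the partitions are fine enough and $s_0$ is small enough, the last front follows the curves $z=r(\phi)e^{i\phi}$ and the polygon $\Gamma$ closely, in both position and direction. The first of these curves join to form a closed $C^1$ curve, and $\Gamma$ has the same turning angles as the old second polygon. Both go once around $0$ with strictly increasing argument. So the last front is good. Its first polygon lies outside $B_{L/2}$, and its second polygon is as close to the old one as we like.

\subsection{All nodes are movable}

\begin{lemma}\label{lem:all}
The parameters can be chosen so that every node of every front in Section~\ref{sec:plan} is movable.
\end{lemma}

\noindent Proof. By Lemma~\ref{lem:movable}(a), a node is movable if the front turns there by less than $\pi/2$ in both planes. This covers all of Step 1, the old nodes whose neighbors are both old, and the nodes that already have the neighbors they have in the last front. Four cases remain. In each of them the argument about $0$ in the first plane increases from $p$ through the node to $q$, in steps less than $\pi$. So the outward radial direction is allowed, and $\I(P,Q)\ne\emptyset$.

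(1) \emph{A tip whose neighbors $p,q$ are both old.} They are linked, so $|P-Q|=|\tilde P-\tilde Q|$. In the limit $\varepsilon=0$ we have $\tilde\omega=\pi$, and $\I(\tilde P,\tilde Q)=(-|P-Q|,|P-Q|)$ contains $\I(P,Q)$. By openness, the tip is movable for small $\varepsilon$.

(2) \emph{An old node $j$ with at least one new neighbor, before the middle parts are entered.} Suppose $p$ is new, so that it is a tip or lies on an outer part. Then $|P|=O(1/L)$. For small $\varepsilon$, the point $\tilde z_p$ is arbitrarily close to the old edge and at distance at least $\mu/2$ from its ends. So $\tilde P$ has nearly its old direction and at least its old length. The same applies to $q$ if it is new. By \eqref{eq:fine}, Lemma~\ref{lem:movable}(b) applies for large $L$ and small $\varepsilon$.

(3) \emph{An old node $j$ with neighbors on the middle parts.} If the neighbors are $v(-s)$ and $v(s)$ with $s\ge s_0$, they are distinct mirror images in both planes, and Lemma~\ref{lem:movable}(a) applies. These configurations form a compact set, and the actual neighbors differ from such a pair by at most three steps of the partition. By openness, $j$ is movable if the mesh is small.

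(4) \emph{A new node with one old neighbor and one new neighbor.} As the mesh tends to $0$, the edge to the new neighbor shrinks, and the ratio of the values of $x$ at its ends tends to $1$. In both planes this edge is nearly tangent to a curve along which the argument about the old neighbor increases. This is also true at a tip, for each of its two old nodes, because there the curves are $S_L$ and a side of $\Gamma$. So both polygons turn left at the node, by angles bounded away from $\pi$, and Lemma~\ref{lem:movable}(c) applies. $\square$

\subsection{Proof of Lemma~\ref{lem:extend}}\label{sec:hex}

Let $k_0,\dots,k_n$ be the consecutive vertices on one side of a convex polygon in the regular hexagonal triangulation. Attach along this side the row of $2n-1$ triangles with $n$ new vertices. The polygon remains convex, and its angles at $k_0$ and $k_n$ increase by $\pi/3$. For any $1\le m\le n$, this row can be built by the following operations:
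\begin{itemize}
\item split the edge $k_{m-1}k_m$;
\item move $k_m,k_{m+1},\dots,k_{n-1}$, in this order;
\item move $k_{m-1},k_{m-2},\dots,k_1$, in this order.
\end{itemize}

Starting from $K$, attach one row for each split or flat split of Section~\ref{sec:plan}, along the side that contains the edge to be split. The other new vertices of the row are made by moves. By Lemmas~\ref{lem:movable} and~\ref{lem:all}, these moves can be taken arbitrarily small, and we identify each moved node with its replacement.

The one exception is the move of $j$ to $v(0)$ that ends a fan. It directly follows a split of an edge $pj$. If $j$ is not a corner of the convex polygon before that split, then $j=k_m$ with $m<n$, and we use the prescribed move as the first move of the row. If $j$ is a corner, the row increases the angle at $j$ by $\pi/3$. So $j$ ceases to be a corner after at most two such rows. This determines whether one, two or three further splits are made in Step 4, and the choice depends only on the combinatorics.

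There are finitely many operations. The prescribed ones are stable, and movability is an open condition. Choosing tolerances backward from the last operation, we can therefore carry out all of them so that the final front is as close as we like to the last front of Section~\ref{sec:plan}.

The result is a good patch $K'$ with the same nodes as $K$ on $K$. Every boundary node of $K$ has been moved, so $K$ lies in the interior of $K'$. By Lemma~\ref{lem:embed}, $z(K')\supset B_{L/2}\supset B_R$, and $\max_{K'}|\tilde z|<\max_K|\tilde z|+\eta$ if $\varepsilon$ and the later errors are small enough. $\square$

\end{document}
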